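\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{conj}[lem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
\newenvironment{claim}[1]{\par\medskip\noindent\textbf{Claim #1.}\itshape}{\par\medskip}

\title{Vertices of small degree in minimal $k$-extendable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-extendable graph is \emph{minimal} if no edge can be deleted without destroying $k$-extendability. For $k=1$, He, Lu and Zhang showed that such a graph has two adjacent vertices of degree at most three. We prove that every minimal $k$-extendable graph has a vertex of degree at most $8k+8$. Hence the largest possible minimum degree is of order exactly $k$, however many vertices the graph has. In contrast, for every $k\ge3$ we construct minimal $k$-extendable graphs in which each edge has an end of arbitrarily large degree. The upper bound follows from a theorem on all graphs with a perfect matching: if the minimum degree is at least $4t+9$, then some edge can be deleted without changing which sets of at most $t$ vertices leave a graph with a perfect matching. Its proof uses a random walk on near-perfect matchings.
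\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $N_G(v)$ and $d_G(v)$ for the neighborhood and the degree of a vertex $v$, and $\delta(G)$ for the minimum degree of $G$. Let $k\ge1$. A connected graph $G$ with at least $2k+2$ vertices is \emph{$k$-extendable} if it has a perfect matching and every matching of size $k$ lies in one. It is \emph{minimal} if, in addition, $G-e$ is not $k$-extendable for any edge $e$. The $1$-extendable graphs are the matching covered graphs of order at least four.

Every $k$-extendable graph has minimum degree at least $k+1$ \cite{Plummer}, and the basic question about the minimal ones is how far above this value the minimum degree can lie. For bipartite graphs it equals $k+1$, by results of Lov\'asz and Plummer \cite{LP77} for $k=1$ and of Lou \cite{Lou} for all $k$. For general graphs and $k=1$, He, Lu and Xue \cite{HLX} proved that it is $2$ or $3$. This was strengthened by He, Lu and Zhang.

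\begin{thm}[\cite{HLZ}]\label{thm:HLZ}
Every minimal $1$-extendable graph has two disjoint edges, each of which joins two vertices of degree $2$ or two vertices of degree $3$.
\end{thm}

Adjacent vertices of degree three have since been found in all minimal braces of order at least six \cite{ZW} and in all minimal bricks \cite{CFL}. It is also known that minimal $k$-factor-critical graphs have minimum degree $k+1$ \cite{Zhao,FC}.

Much less is known about nonbipartite minimal $k$-extendable graphs with $k\ge2$. Guo, Lu and Zhang \cite{GLZ} treated claw-free graphs for $k=2$. Chen \cite{Chen} settled a conjecture of Lou and Yu \cite{LY} by proving $\delta(G)\le2k+1$ for order at most $4k$, and asked whether the minimum degree can ever exceed $2k+1$. Chen's bound for larger graphs grows with the order.

\begin{thm}[\cite{Chen}]
A minimal $k$-extendable graph $G$ of order $n\ge4k+2$ satisfies $\delta(G)\le\max\{2k+1,\ n/2+k-4\}$.
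\end{thm}

Our first result is a bound that is independent of the order and linear in $k$.

\begin{thm}\label{thm:main}
Every minimal $k$-extendable graph $G$ satisfies $\delta(G)\le8k+8$.
\end{thm}

\begin{remark}
The graph $K_{2k+2}$ is minimal $k$-extendable. For $k\ge2$ there are also minimal $k$-extendable graphs of minimum degree $2k+1$ and of every even order at least $4k+2$ \cite{Chen}. So Theorem \ref{thm:main} has the correct order of growth. It does not decide whether $2k+1$ is the exact maximum.
\end{remark}

Thus a vertex of small degree exists for every $k$. Our second result shows that the adjacency in Theorem \ref{thm:HLZ} has no counterpart for $k\ge3$, whatever function of $k$ is used to define small degree.

\begin{thm}\label{thm:nonadjacent}
For all integers $k\ge3$ and $m\ge1$, there is a minimal $k$-extendable graph in which every edge has an end of degree at least $m$.
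\end{thm}

We derive Theorem \ref{thm:main} from a statement that assumes neither extendability nor connectivity. An edge $e$ of $G$ is \emph{$t$-essential} if there is a set $T$ of at most $t$ vertices such that $G-T$ has a perfect matching and all its perfect matchings contain $e$.

\begin{thm}\label{thm:general}
Let $t\ge0$ be an integer. Every graph with a perfect matching and minimum degree at least $4t+9$ has an edge that is not $t$-essential.
\end{thm}

\begin{remark}\label{rem:lower}
The coefficient $4$ cannot be replaced by a number smaller than $9/8$. Let $t=8a$ with $a\ge1$. Take $2a+1$ disjoint cliques of order $8a+1$ and an independent set $Y$ of $2a+1$ further vertices. Join each vertex of $Y$ to $4a+1$ vertices of each clique, spreading these edges evenly over the clique. As $(2a+1)(4a+1)\ge a(8a+1)$, the resulting graph has minimum degree at least $9a$. It has a perfect matching, and every edge is $t$-essential. For an edge $uv$ of a clique $Q$, let $T$ consist of $Q\setminus\{u,v\}$ and one vertex of $Y$. For an edge $uy$ with $u\in Q$ and $y\in Y$, let $T$ consist of $Y\setminus\{y\}$, the other $4a$ neighbors of $y$ in $Q$, and one vertex from each of the other cliques.
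\end{remark}

Section 2 contains the tools that we need. In Section 3 we study a random walk on near-perfect matchings, and in Section 4 we construct the graphs used for Theorem \ref{thm:nonadjacent}. The three theorems are proved in Section 5. We end with a conjecture in Section 6.

\section{Preliminaries}

The number of odd components of $G$ is denoted by $o(G)$, and the set of vertices covered by a matching $M$ by $V(M)$. Besides the theorems of Hall and Menger, we use the following two results.

\begin{thm}[\cite{Tutte}]\label{thm:Tutte}
A graph $G$ has no perfect matching if and only if $o(G-S)>|S|$ for some $S\subseteq V(G)$.
\end{thm}

\begin{thm}[\cite{Plummer}]\label{thm:Plummer}
Every $k$-extendable graph is $(k+1)$-connected.
\end{thm}

Let $(u,z)$ be an ordered pair of adjacent vertices of $G$. An \emph{$\ell$-separator} for $(u,z)$ is a set $S\subseteq V(G)\setminus\{u,z\}$ such that $u$ and $z$ lie in different components of $G-uz-S$, and at least $|S|-\ell$ odd components of $G-uz-S$ do not contain $z$. Note that $|S|$ need not be bounded in terms of $\ell$.

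\begin{lem}\label{lem:separator}
Let $uz$ be a $t$-essential edge of $G$, and let $r\in V(G)\setminus\{u,z\}$. Then $(u,z)$ has a $t$-separator in $G-r$.
\end{lem}

\begin{proof}
Let $T$ be a set showing that $uz$ is $t$-essential. By Theorem \ref{thm:Tutte} and parity, there is $S_0\subseteq V(G)\setminus T$ such that $S=S_0\cup T$ satisfies
\[
o(G-uz-S)\ge|S_0|+2\qquad\text{and}\qquad o(G-S)\le|S_0|.
\]
So $uz$ joins two different odd components of $G-uz-S$, and at least $|S_0|+1\ge|S|-t+1$ odd components avoid $z$. Deleting $r$ affects at most one of them. Hence $S\setminus\{r\}$ is a $t$-separator in $G-r$.
\end{proof}

We also use two elementary facts about finite Markov chains. A chain always has a recurrent state, that is, a state to which it returns with probability one. If the reverse of every possible transition is possible, then all states are recurrent.

\section{A random walk on near-perfect matchings}

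The idea is that small separators for all edges would keep every hitting probability of a random walk small, which is impossible on a finite state space. It is easiest to see for digraphs, and we give that case first. Mader \cite{Mader} proved that large minimum outdegree forces two vertices joined by many internally disjoint paths. The argument yields a linear bound, with the two vertices forming an arc.

\begin{pro}\label{pro:digraph}
Let $k\ge1$. Every digraph without loops or parallel arcs and with minimum outdegree at least $4k$ has an arc $uz$ such that there are $k+1$ internally disjoint directed paths from $u$ to $z$.
\end{pro}

\begin{proof}
Suppose not, and put $\theta=1/(2k)$. Let $p_n(u,z)$ be the probability that the simple random walk from $u$ visits $z$ at one of the times $1,\dots,n$. We show by induction that all values of $p_n$ are at most $\theta$. This contradicts the existence of a recurrent state.

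We have $p_0=0$. If $uz$ is not an arc, then $p_{n+1}(u,z)$ is an average of values of $p_n$. If $uz$ is an arc, then by Menger's theorem some set $S$ of at most $k-1$ vertices other than $u,z$ meets every other directed path from $u$ to $z$. A walk that first reaches $z$ after two or more steps has visited $S\cup\{u\}$ at an earlier positive time. Thus $p_{n+1}(u,z)\le1/(4k)+k\theta^2=\theta$.
\end{proof}

Splitting paths at a Menger separator to get a quadratic recurrence is also used by Domingues, Nguyen and Solomon \cite{DNS}, in their analysis of random walks on oriented graphs without a $K_{2,t}$ minor. Random walks in digraphs of large outdegree appear in the recent proof of Mader's subdivision conjecture \cite{Subdiv}.

For matchings two new difficulties arise. An $\ell$-separator can be arbitrarily large, and an alternating walk can turn around inside an odd component. We therefore let the matching itself move, using the rotation step of the chain of Broder and of Jerrum and Sinclair (see \cite{JS}). We then replace the separator by a small set of vertices that moves with the matching.

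Let $H$ be a graph. A matching $F$ of $H$ is \emph{near-perfect} if it misses exactly one vertex $h(F)$, called its \emph{hole}. For $x\ne h(F)$, let $x^F$ be the vertex matched with $x$. For $w\in N_H(h(F))$, put
\[
F_w=(F\setminus\{ww^F\})\cup\{h(F)w\}.
\]
This is a near-perfect matching with hole $w^F$. One step of our walk \emph{picks} a uniformly random neighbor $w$ of the hole and moves from $F$ to $F_w$. Since $(F_w)_w=F$, every state is recurrent.

Fix a pair $(u,z)$ with an $\ell$-separator $S$. Let $U$ be the set of vertices in those components of $H-uz-S$ that do not contain $z$. These are the components of $H[U]$. We have $u\in U$, and every edge leaving $U$, other than $uz$, ends in $S$.

Let $F$ be a near-perfect matching and let $X\subseteq V(H)\setminus\{h(F)\}$. A vertex $v\in U$ is \emph{open} for $(F,X)$ if either $v=h(F)$, or $v^F\in S$ and $v\notin X$. We say that $X$ \emph{guards} $F$ if
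\begin{itemize}
\item[(G1)] $h(F)\in U$ and $uz\notin F$;
\item[(G2)] $X$ contains every $s\in S$ with $s^F\notin U$;
\item[(G3)] each component of $H[U]$ has at most one open vertex.
\end{itemize}

\begin{lem}\label{lem:start}
Every near-perfect matching $F$ with hole $u$ is guarded by a set of at most $\ell+1$ vertices.
\end{lem}

\begin{proof}
Let $A=\{s\in S:s^F\notin U\}$, and let $B$ consist of $u$ and the vertices of $U$ matched into $S$. Then $|A|+|B|=|S|+1$. As $uz\notin F$, every odd component of $H[U]$ meets $B$. So at least $|S|-\ell$ components meet $B$. From each component that meets $B$ select one vertex of $B$, selecting $u$ from its own component. The unselected vertices of $A\cup B$ guard $F$, and there are at most $\ell+1$ of them.
\end{proof}

\begin{lem}\label{lem:step}
Let $X$ guard $F$, and let $w\in N_H(h(F))\setminus X$ be such that the edge $h(F)w$ is not $uz$. Then $w\notin\{z,z^F\}$, and $F_w$ is guarded by a set $X'$ with the following property. If $w^F\notin X$, then $X'=X$. Otherwise, $X'$ is obtained from $X\setminus\{w^F\}$ by adding at most one vertex.
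\end{lem}

\begin{proof}
Write $h=h(F)$ and $v=w^F$. Since $h\in U$ and $hw\ne uz$, we have $w\in U\cup S$, so $w\ne z$. By (G1), $z^F\notin U$. If $z^F\in S$, then $z^F\in X$ by (G2). Hence $w\ne z^F$. So $z$ keeps its partner, and $uz\notin F_w$.

Suppose that $w\in U$. Then $w$ lies in the component $D$ of $H[U]$ containing $h$. By (G3), $w$ is not open, so $v\notin S$. As $uz\notin F$, it follows that $v\in D$. The matching edges that meet $S$ do not change. For $(F_w,X\setminus\{v\})$, the vertex $v$ replaces $h$ as the open vertex of $D$, and the other open vertices stay the same. So $X'=X\setminus\{v\}$ guards $F_w$.

Suppose that $w\in S$. Then $v\in U$ by (G2), and the set of vertices of $S$ matched into $U$ does not change. Both $h$ and $v$ are open for $(F_w,X\setminus\{v\})$, and every other vertex keeps its status. If $v\notin X$, then $h$ and $v$ were both open for $(F,X)$, so $X$ guards $F_w$. If $v\in X$, then $v$ is the only new open vertex, and its component contains at most one other open vertex. Adding that vertex, if it exists, to $X\setminus\{v\}$ gives a set $X'$ that guards $F_w$.
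\end{proof}

\begin{lem}\label{lem:walk}
Let $\ell\ge0$ be an integer, and let $H$ be a graph with a near-perfect matching and $\delta(H)\ge4\ell+8$. Then some ordered pair of adjacent vertices of $H$ has no $\ell$-separator.
\end{lem}

\begin{proof}
Suppose that every such pair has an $\ell$-separator, and put $\theta=1/(2\ell+4)$. Let $F$ be a near-perfect matching and let $x\ne h(F)$. Start the walk at $F$, and stop it as soon as it picks $x$ or $x^F$. Until then the edge $xx^F$ stays in the matching. The payoff is $1$ if the walk stops by picking $x$, and $\theta$ if it stops by picking $x^F$. The second payoff will cover the cost of moving a vertex of the guarding set.

Let $p_n(F,x)$ be the expected payoff, where a walk that has not stopped within $n$ steps receives $0$. Thus $p_0=0$ and
\begin{equation}\label{eq:rec}
p_{n+1}(F,x)=\frac1{d_H(h(F))}\sum_{w\in N_H(h(F))}\pi_n(F,x,w),
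\end{equation}
where
\[
\pi_n(F,x,w)=
\begin{cases}
1&\text{if }w=x,\\
\theta&\text{if }w=x^F,\\
p_n(F_w,x)&\text{otherwise.}
\end{cases}
\]

If $x$ is adjacent to $h(F)$, then the walk stops with probability one, since $F$ is recurrent. The payoff is then at least $\theta$, and it equals $1$ with positive probability. So $p_n(F,x)>\theta$ for large $n$. We obtain a contradiction by proving, by induction on $n$, that all values of $p_n$ are at most $\theta$.

Assume that this holds for $p_0,\dots,p_n$. Choose $F_0$ and $z$ so that $q=p_{n+1}(F_0,z)$ is the largest value of $p_{n+1}$, and let $u=h(F_0)$. If $u$ and $z$ are nonadjacent, then $q\le\theta$ by \eqref{eq:rec}. So assume that they are adjacent, and fix an $\ell$-separator for $(u,z)$. Guarding refers to this separator from now on. If $F,X,w,X'$ are as in Lemma \ref{lem:step}, then
\begin{equation}\label{eq:move}
\sum_{x\in X'}p_i(F_w,x)\le\sum_{x\in X}\pi_i(F,x,w)\qquad(0\le i\le n).
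\end{equation}
Indeed, each $x\in X\setminus\{w^F\}$ contributes equally to both sides. If $w^F\in X$, then it contributes $\theta$ on the right, while the added vertex contributes at most $\theta$ on the left.

\begin{claim}{1}
If $X$ guards $F$, $h(F)\ne u$ and $0\le i\le n$, then
\[
p_i(F,z)\le\theta\Bigl(p_i(F,u^F)+\sum_{x\in X}p_i(F,x)\Bigr).
\]
\end{claim}

The claim is trivial for $i=0$. Assume that it holds for some $i<n$ and all such $(F,X)$. By \eqref{eq:rec}, it suffices to show for each $w\in N_H(h(F))$ that
\begin{equation}\label{eq:term}
\pi_i(F,z,w)\le\theta\Bigl(\pi_i(F,u^F,w)+\sum_{x\in X}\pi_i(F,x,w)\Bigr).
\end{equation}
Since $h(F)\in U\setminus\{u\}$, we have $w\ne z$, so the left side is at most $\theta$. If $w\in X\cup\{u^F\}$, then the right side is at least $\theta$. Otherwise Lemma \ref{lem:step} applies, and $h(F_w)\ne u$. So
\[
\pi_i(F,z,w)=p_i(F_w,z)\le\theta\Bigl(p_i(F_w,u^{F_w})+\sum_{x\in X'}p_i(F_w,x)\Bigr).
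\]
We have $p_i(F_w,u^{F_w})\le\pi_i(F,u^F,w)$, because the right side is $\theta$ if $w=u$, and the two sides are equal if $w\ne u$. Together with \eqref{eq:move}, this gives \eqref{eq:term} and proves Claim 1.

\medskip
By Lemma \ref{lem:start}, $F_0$ is guarded by a set $X$ with $|X|\le\ell+1$. For every $w\in N_H(u)\setminus\{z\}$,
\[
\pi_n(F_0,z,w)\le\theta\Bigl(\theta+\sum_{x\in X}\pi_n(F_0,x,w)\Bigr).
\]
For $w\in X$ this holds because the left side is at most $\theta$. For $w\notin X$ it follows from Lemma \ref{lem:step}, Claim 1 applied to $(F_0)_w$, the bound $p_n\le\theta$, and \eqref{eq:move}. Averaging over all neighbors of $u$, including $z$, we get
\[
q\le\frac1{d_H(u)}+\theta^2+\theta\sum_{x\in X}p_{n+1}(F_0,x)\le\frac\theta2+\theta^2+\theta(\ell+1)q.
\]
As $\theta(\ell+1)=\frac12-\theta$, this reads $(\frac12+\theta)q\le(\frac12+\theta)\theta$. Hence $q\le\theta$, and the induction is complete.
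\end{proof}

\section{A family of $k$-extendable graphs}

Throughout this section, $k\ge3$ and $m\ge2k+1$. The graph $G_{k,m}$ has the following vertices, all distinct.
\begin{itemize}
\item A set $Z=\{x,y,y',z\}\cup Z_0$ with $|Z_0|=k-3$.
\item For $1\le j\le m$, a set $\Delta_j=\{a_j,b_j,c_j\}$, a vertex $r_j$, and two $m$-sets $A_j$ and $B_j$. Put $L_j=A_j\cup B_j$ and $L=\bigcup_jL_j$.
\item For each $v\in L$, an $m$-set $U_v$ and a $(k-1)$-set $W_v$. Put $U=\bigcup_vU_v$ and $W=\bigcup_vW_v$.
\item For each $v\in L\cup U$, a vertex $v^*$. We write $X^*=\{v^*:v\in X\}$.
\item A set $W_0$, which has one vertex if $k$ is even and is empty if $k$ is odd.
\end{itemize}
Its edges are as follows.
\begin{itemize}
\item[(E1)] Each $\Delta_j$ is a triangle. Join $a_j$ to $A_j\cup\{r_j,y\}$, join $b_j$ to $B_j\cup\{r_j,y'\}$, and join $c_j$ to $Z$.
\item[(E2)] For $v\in L_j$, join $v^*$ to $v$ and $r_j$. Also join $v^*$ to $Z\setminus\{y,z\}$ if $v\in A_j$, and to $Z\setminus\{y',z\}$ if $v\in B_j$.
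\item[(E3)] For $v\in L_j$ and $u\in U_v$, join $u$ to $u^*$, to $v$, and to every $r_i$ with $i\ne j$. Join $u^*$ to $W_v\cup\{x\}$.
\item[(E4)] The set $W\cup W_0$ induces a complete multipartite graph with parts $W_v$ $(v\in L)$ and $W_0$. Join each of $z,r_1,\dots,r_m$ to $W$.
\end{itemize}

The graph is connected, and its order $k+1+4m+2m^2(2m+k+1)+|W_0|$ is even. Every vertex of $L^*\cup U^*$ has degree $k+1$. Put $C_j=L_j\cup\{r_j\}$ and $C=Z\cup\bigcup_jC_j$. Each vertex of $U$ has exactly one neighbor in each $C_j$. The only edges with both ends in $C\cup U^*$ are the edges $u^*x$ with $u\in U$.

\begin{lem}\label{lem:extendable}
The graph $G_{k,m}$ is $k$-extendable.
\end{lem}

\begin{proof}
Matchings of size $k$ clearly exist. Let $M$ be one. We extend it to a perfect matching in three steps.

\medskip\noindent\textbf{Step 1: leaving room in the sets $W_v$.}
For a vertex set $T$ and $v\in L$, let $O_v(T)$ consist of the vertices $u^*\notin T$ with $u\in U_v\cap T$, together with $v$ if $v\notin T$ and $v^*\in T$. The set $K_v=U_v\cup W_v\cup\{v^*\}$ is independent, and
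\begin{equation}\label{eq:K}
|O_v(T)|+|W_v\cap T|\le|K_v\cap T|.
\end{equation}
We add at most one edge to $M$ to get a matching $M'$ such that $T=V(M')$ satisfies
\begin{equation}\label{eq:room}
|O_v(T)|\le|W_v\setminus T|\qquad\text{for all }v\in L.
\end{equation}

\noindent\emph{Case 1.} The set $V(M)$ satisfies \eqref{eq:room}. Then let $M'=M$.

\smallskip\noindent\emph{Case 2.} The set $V(M)$ violates \eqref{eq:room} at some $v_0\in L$. Then both sides of \eqref{eq:K} equal $k$ for $v=v_0$ and $T=V(M)$. So every edge of $M$ has an end in $K_{v_0}$, and $M$ does not cover both $v_0$ and $v_0^*$. It follows that
\[
V(M)\subseteq\{v_0,v_0^*,r_1,\dots,r_m\}\cup U_{v_0}\cup U_{v_0}^*\cup W\cup W_0\cup Z .
\]
If $v_0^*\in V(M)$, add the edge joining $v_0$ to its neighbor $a_j$ or $b_j$. If $v_0^*\notin V(M)$, then $x,y,y'\notin V(M)$, and $O_{v_0}(V(M))$ contains some $u^*$; add the edge $u^*x$. In either case $O_{v_0}$ loses one vertex and all other sets $O_v$ are empty. So \eqref{eq:room} holds.

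\smallskip
From now on, $T=V(M')$. In both cases $T$ meets at most $k$ of the triangles $\Delta_j$.

\medskip\noindent\textbf{Step 2: an application of Hall's theorem.}
Call the following sets \emph{pieces}:
\begin{itemize}
\item[(P1)] $\{v^*\}$, where $v\in L$ and $v^*\notin T$;
\item[(P2)] $\{u\}$, where $u\in U\setminus T$ and $u^*\in T$;
\item[(P3)] $\Delta_j\setminus T$, when this set has odd size.
\end{itemize}
We show that the pieces can be assigned distinct neighbors in $C\setminus T$. Let $\mathcal R$ be a nonempty set of pieces, of which $\rho$ have type (P2). Let $N$ be the set of all vertices of $C$, including those in $T$, with a neighbor in a piece of $\mathcal R$. Let $\varepsilon_j$ be $|N\cap C_j|$ minus the number of pieces of $\mathcal R$ inside $\Delta_j\cup L_j^*$.

Call $j$ \emph{bad} if $\{c_j\}\in\mathcal R$ and $N\cap C_j=\emptyset$, and let $\beta$ be the number of bad indices. Every piece inside $\Delta_j\cup L_j^*$ other than $\{c_j\}$ is adjacent to $r_j$, and each $v^*$ is adjacent to $v$. Hence $\varepsilon_j=-1$ if $j$ is bad, and $\varepsilon_j\ge0$ otherwise. Moreover,
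\begin{equation}\label{eq:eps}
\varepsilon_j\ge1\quad\text{if }N\cap C_j\ne\emptyset\text{ and }\Delta_j\setminus T\notin\mathcal R.
\end{equation}
Put $\sigma=|N\cap Z|+\sum_{j\text{ not bad}}\varepsilon_j$, so that $|N|-|\mathcal R|=\sigma-\beta-\rho$. Put
\[
Y=(N\cap T)\cup\{u^*:u\in U,\ \{u\}\in\mathcal R\}\subseteq T.
\]
Then Hall's condition $|N\setminus T|\ge|\mathcal R|$ is equivalent to
\begin{equation}\label{eq:hall}
|Y|+\beta\le\sigma .
\end{equation}

\begin{claim}{1}
We have $\sigma\ge k$. If $\rho\ge1$, or if a piece of $\mathcal R$ contains some $c_j$, then $\sigma\ge k+1$.
\end{claim}

If a piece of $\mathcal R$ contains some $c_j$, then $Z\subseteq N$ and $\sigma\ge k+1$. Assume that no piece of $\mathcal R$ does. If $\rho\ge1$, then $N$ meets every $C_j$, and \eqref{eq:eps} applies whenever $\Delta_j\cap T=\emptyset$. So $\sigma\ge m-k\ge k+1$.

Now let $\rho=0$. Suppose that $\{a_j\}\in\mathcal R$, so that $A_j\cup\{r_j,y\}\subseteq N$. If $\{v^*\}\in\mathcal R$ for some $v\in A_j$, then $Z\setminus\{z\}\subseteq N$. Otherwise $\varepsilon_j\ge m$. Either way $\sigma\ge k$. The case $\{b_j\}\in\mathcal R$ is symmetric. Finally, if all pieces of $\mathcal R$ have type (P1), then $|N\cap Z|\ge k-1$ and \eqref{eq:eps} applies to some $j$. This proves Claim 1.

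\begin{claim}{2}
Inequality \eqref{eq:hall} holds.
\end{claim}

Every edge of $M'$ has at most one end in $Y$, except possibly one edge $u^*x$ with $u\in U$ and $\{u\}\in\mathcal R$.

Consider Case 1. If $\rho\ge1$, then $\beta=0$ and $|Y|\le k+1\le\sigma$. If $\rho=\beta=0$, then $|Y|\le k\le\sigma$. Let $\rho=0$ and $\beta\ge1$, so that $\sigma\ge k+1$. For bad $j$, the matching $M$ covers $a_j$ and $b_j$, and $Y$ is disjoint from $\Delta_j\cup C_j$. So $M$ has an edge inside $\Delta_j\cup C_j$, which misses $Y$, unless $a_jy,b_jy'\in M$. The latter happens for at most one $j$. Hence $|Y|\le k-(\beta-1)$, as required.

Consider Case 2. All pieces of type (P3) are whole triangles, so $\beta=0$. No edge $u^*x$ with $u\in U$ lies in $M$. If such an edge was added in Step 1, then $u\in T$, so $\{u\}$ is not a piece. Thus $|Y|\le k+1$, and Claim 1 gives \eqref{eq:hall} unless all pieces of $\mathcal R$ have type (P1). In that case we find distinct neighbors directly. For $v\ne v_0$, assign $v$ to $\{v^*\}$. If $\{v_0^*\}\in\mathcal R$, then $y,y'\notin T$, and one of them is adjacent to $v_0^*$. This proves Claim 2.

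\medskip
By Hall's theorem the required assignment exists. Choose it so that $v$ is assigned to $\{v^*\}$ for as many $v\in L$ as possible. Extend $M'$ by one edge from each piece to its assigned neighbor. Each $\Delta_j$ now has zero or two uncovered vertices, and in the second case we add the edge between them. Also add $uu^*$ for each $u\in U$ with $u,u^*\notin T$.

\medskip\noindent\textbf{Step 3: covering the remaining vertices.}
By the choice of the assignment, a vertex $v\in L$ is uncovered only if $v^*\in T$. So every uncovered vertex lies in $Z\cup\{r_1,\dots,r_m\}\cup W\cup W_0$ or in some $O_v(T)$.

First, for each $v\in L$, match the vertices of $O_v(T)\cap U^*$ into $W_v\setminus T$. If $v$ is uncovered, replace a matching edge $uu^*$ with $u\in U_v$ by $vu$ and $u^*w$, where $w$ is a further vertex of $W_v\setminus T$. There are enough vertices in $W_v\setminus T$ by \eqref{eq:room}. The edge $uu^*$ exists since $M'$ meets at most $k+1<m$ of the pairs $\{u,u^*\}$.

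Next, treat the uncovered vertices $s\in Z\setminus\{z\}$ in turn. Choose $v\in L$ such that $s$ is adjacent to $v^*$, the edge $vv^*$ is in the current matching, and $T$ misses $\{v,v^*\}\cup U_v\cup U_v^*\cup W_v$. Replace $vv^*$ and $uu^*$ by $sv^*$, $vu$ and $u^*w$, where $u\in U_v$ and $w\in W_v$. To see that $v$ exists, note that $s$ has at least $m^2$ neighbors in $L^*$. At most $2k+2$ of them are excluded by $T$, and at most $m+k+1$ are currently matched into $Z\cup\{r_1,\dots,r_m\}$. As $m\ge2k+1$, we have $m^2>m+3k+3$.

Finally, match the uncovered vertices among $z,r_1,\dots,r_m$ into $W$. In total, at most $(2k+2)+k+(m+1)$ of the $2m^2(k-1)$ vertices of $W$ are used. The vertices still uncovered induce a complete multipartite graph of even order at least $2k$, with parts of size at most $k-1$. This graph has a perfect matching, which completes the extension of $M$.
\end{proof}

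Let $E_0$ consist of all edges with an end in $L^*\cup U^*\cup U$, all edges between $L$ and the triangles $\Delta_j$, and the edges $a_jy$, $b_jy'$, $c_jx$, $c_jz$ for $1\le j\le m$.

\begin{lem}\label{lem:forced}
Let $G$ be a spanning subgraph of $G_{k,m}$ containing $E_0$. Then $G-e$ is not $k$-extendable for any $e\in E_0$.
\end{lem}

\begin{proof}
If $e$ has an end in $L^*\cup U^*$, then $\delta(G-e)\le k$, and Theorem \ref{thm:Plummer} applies. For every other $e\in E_0$ we give a matching $M\subseteq E_0\setminus\{e\}$ of size $k$ such that each perfect matching $F$ of $G_{k,m}$ containing $M$ also contains $e$. For each $i$, fix a matching $P_i$ of $k-3$ edges between $Z_0$ and $L_i^*$.

(i) Let $e$ join $u\in U$ to $C_i$. Take $M=\{u^*x,a_iy,b_iy'\}\cup P_i$. Then $c_iz\in F$, and this accounts for all of $Z$. For $j\ne i$, each of the $2m+1$ odd sets $\Delta_j$ and $\{v^*\}$ $(v\in L_j)$ must send an edge of $F$ to $C_j$. As $|C_j|=2m+1$, the vertex $u$ is not matched into $C_j$. So $e\in F$.

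(ii) Let $e$ join $v\in L_j$ to $\Delta_j$. Let $M$ consist of $v^*x$ and $k-1$ disjoint edges between $U_v$ and $\{r_i:i\ne j\}$. The $m$ vertices of $U_v^*$ have exactly $m$ neighbors outside $V(M)$, and $F$ must match them to all of these. So $v$ is not matched into $U_v$, and $e\in F$.

(iii) Let $e=a_jy$. Choose $i\ne j$ and a neighbor $u\in U$ of $r_j$, and take $M=\{c_jx,b_jy',ur_j\}\cup P_i$. Then $vv^*\in F$ for every $v\in A_j$, so $a_j$ must be matched to $y$. The case $e=b_jy'$ is symmetric.

(iv) Let $e=c_js$, where $\{s,s'\}=\{x,z\}$. Choose $i\ne j$ and take $M=\{a_jy,b_jy',c_is'\}\cup P_i$. Then $s$ is the only neighbor of $c_j$ outside $V(M)$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $G$ have a perfect matching and $\delta(G)\ge4t+9$, and let $r\in V(G)$. Then $H=G-r$ has a near-perfect matching, and $\delta(H)\ge4t+8$. By Lemma \ref{lem:walk}, some pair $(u,z)$ of adjacent vertices has no $t$-separator in $H$. By Lemma \ref{lem:separator}, the edge $uz$ is not $t$-essential in $G$.
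\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be $k$-extendable with $\delta(G)\ge8k+9$. By Theorem \ref{thm:general}, some edge $e$ is not $2k$-essential. Taking $T=\emptyset$ in the definition shows that $G-e$ has a perfect matching. If $M$ is a matching of size $k$ in $G-e$, then $G-V(M)$ has a perfect matching, and hence one that avoids $e$. So $M$ extends to a perfect matching of $G-e$. By Theorem \ref{thm:Plummer}, $G-e$ is connected. Thus $G-e$ is $k$-extendable, and $G$ is not minimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonadjacent}]
We may assume that $m\ge2k+1$. Among the $k$-extendable spanning subgraphs of $G_{k,m}$ that contain $E_0$, choose $G$ with the fewest edges. It exists by Lemma \ref{lem:extendable}. Deleting an edge outside $E_0$ destroys $k$-extendability by the choice of $G$, and deleting an edge of $E_0$ does so by Lemma \ref{lem:forced}. Hence $G$ is a minimal $k$-extendable graph.

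The set $I=L^*\cup U^*\cup\{c_1,\dots,c_m\}\cup W_0$ is independent, and every vertex outside $I$ is incident with at least $m$ edges of $E_0$. Indeed, the vertices of $U$ have degree $m+1$, and those of $L$ have $m$ neighbors in $U$. Each $a_j$ and each $b_j$ has $m$ neighbors in $L$. The vertices of $W\cup(Z\setminus\{z\})\cup\{r_1,\dots,r_m\}$ have at least $m$ neighbors in $L^*\cup U^*$, and $z$ is joined to $c_1,\dots,c_m$. So every edge of $G$ has an end of degree at least $m$.
\end{proof}

\section{A conjecture}

The largest minimum degree of a minimal $k$-extendable graph lies between $2k+1$ and $8k+8$. We expect that the lower value is correct, so that Chen's question \cite{Chen} has a negative answer.

\begin{conj}
Every minimal $k$-extendable graph has a vertex of degree at most $2k+1$.
\end{conj}

By Remark \ref{rem:lower}, this cannot be proved just by improving the constants in Theorem \ref{thm:general}. A proof must use more of $k$-extendability than the fact that all edges are $2k$-essential.

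Theorems \ref{thm:HLZ} and \ref{thm:nonadjacent} leave the adjacency question open only for $k=2$. We do not know whether there is a constant $c$ such that every minimal $2$-extendable graph has two adjacent vertices of degree at most $c$.

\end{document}
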